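\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sU}{\mathcal{U}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\pr}{pr}

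\title{On the homogeneity of $\sD$-affine varieties in characteristic $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct smooth projective $\sD$-affine varieties that are not homogeneous, in every dimension at least four, over an algebraically closed field of characteristic $2$. Hence the conjecture that all smooth projective $\sD$-affine varieties are flag varieties is false in this characteristic. We show that it also fails for threefolds and for varieties of Picard number one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Results}

A smooth variety is $\sD$-affine if its $\sD$-modules have no higher cohomology and are generated by their global sections (see Section \ref{sec:definitions} for the definitions and Section \ref{sec:history} for the background). The list of projective examples depends on the characteristic:
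\begin{enumerate}
\item In characteristic $0$, every flag variety is $\sD$-affine \cite{BB}.
\item In characteristic $p>0$, projective spaces and $\SL_3/B$ are $\sD$-affine \cite{Haa}, but the Grassmannian of planes in a five dimensional space is not \cite{KL}.
\end{enumerate}
A folklore conjecture predicts that, in any characteristic, a smooth projective $\sD$-affine variety has to be a flag variety. This problem is studied in \cite{Tho,Rum,Lan21}. Our main result is a counterexample.

\begin{theorem}\label{thm:main}
Let $k$ be an algebraically closed field of characteristic $2$. Let $Q$ be the variety of Lagrangian planes in $k^4$ for the symplectic form $x_1\wedge x_4+x_2\wedge x_3$, and set
\begin{equation*}
X:=\left\{\, ([x:z],U)\in\bP^4\times Q \ \middle|\ x\in U,\ z^2=x_1x_2+x_3x_4 \,\right\}.
\end{equation*}
Then, for every $n\geq 4$, the product $X\times\bP^{n-4}$ is a smooth $\sD$-affine Fano variety of dimension $n$, and its automorphism group does not act transitively on it.
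\end{theorem}

In positive characteristic there are also projective homogeneous spaces with non-reduced stabilizers. By Theorem \ref{thm:main}, the conjecture stays false if one adds these to the flag varieties. Two such spaces give further counterexamples to its original form.

\begin{theorem}\label{thm:small}
Over an algebraically closed field of characteristic $2$, the following smooth Fano varieties are $\sD$-affine and are not isomorphic to flag varieties:
\begin{enumerate}
\item the threefold $\{x_0y_0^2+x_1y_1^2+x_2y_2^2=0\}\subseteq\bP^2\times\bP^2$;
\item a suitable hyperplane section of the Lagrangian Grassmannian $\LG(3,6)$, which is a fivefold of Picard number one.
\end{enumerate}
\end{theorem}

These two theorems are proved in Section \ref{sec:examples}. Each of the varieties in them is a purely inseparable cover of a flag variety. For the fivefold the base is a projective space, and there we have a complete answer in every positive characteristic, shown in Section \ref{sec:covers}.

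\begin{theorem}\label{thm:Pn}
Let $Z\to\bP^n$ be a purely inseparable cover, with $Z$ smooth, over an algebraically closed field of characteristic $p>0$. Then $Z$ is $\sD$-affine if and only if $H^i(Z,\sO_Z)=0$ for every $i>0$.
\end{theorem}

For Theorem \ref{thm:main} the base is $\Sp_4/B$. The vanishing theorem that we need on it is the technical core of the article, and it occupies Sections \ref{sec:isogeny} and \ref{sec:vanishing}.

\begin{theorem}\label{thm:flag}
Let $Y=\Sp_4/B$ over an algebraically closed field of characteristic $2$, and let $f:Y\to\bP^3$ be the natural projection. Then $Y$ is $\sD$-affine, and
\begin{equation*}
H^i\left(Y,f^*\sO_{\bP^3}(-1)\otimes\sM\right)=0
\end{equation*}
for every $\sD_Y$-module $\sM$ and every $i>0$.
\end{theorem}

We prove nothing about the conjecture in characteristics other than $2$. We also do not decide whether every smooth projective $\sD$-affine variety is universally homeomorphic to a flag variety, as our examples are.

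\subsection{Historical overview}\label{sec:history}

The notion comes from the localization theorem of Beilinson and Bernstein \cite{BB}. The earlier work relevant here goes in three directions.
\begin{enumerate}
\item \emph{Flag varieties in positive characteristic.} Haastert \cite{Haa} treated $\bP^n$ and $\SL_3/B$. He also showed that on every flag variety $\sD$-modules are generated by their global sections, and we use his argument at the end of Section \ref{sec:vanishing}. Langer \cite{Lan08} proved that odd dimensional quadrics are $\sD$-affine if the characteristic is large enough. For $\Sp_4/B$, Andersen and Kaneda \cite{AK} obtained the vanishing for the first term of the $p$-filtration of $\sD$, and Samokhin \cite{Sam} proved $\sD$-affinity in odd characteristic. The idea of resolving Frobenius pushforwards by a fixed finite list of bundles is taken from the latter article.
\item \emph{Evidence for the conjecture.} Thomsen \cite{Tho} showed that the only smooth projective $\sD$-affine toric varieties are products of projective spaces. Rumynin \cite{Rum} verified the conjecture for rational surfaces, and Langer \cite{Lan21} verified it for all surfaces outside a few small characteristics. Lauritzen \cite{Lau} found homogeneous spaces with non-reduced stabilizers that are not $\sD$-affine.
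\item \emph{The varieties themselves.} Our examples are familiar Fano varieties, and the new point is their $\sD$-affinity. The fourfold is the projectivization of the pullback of a null correlation bundle to a quadric, whose complex analogue appears in \cite{SSW}. The threefold is one of the wild conic bundles of \cite{MS}. The fivefold occurs in Maccan's classification of homogeneous varieties \cite{Mac}, and the map from $\LG(3,6)$ to a quadric that we use for it is studied in \cite{vGM}.
\end{enumerate}

\subsection{Basic definitions}\label{sec:definitions}

For a smooth variety $Z$, let $\sD_Z$ be Grothendieck's sheaf of all differential operators on $Z$. A \emph{$\sD$-module} on $Z$ is a left $\sD_Z$-module that is quasi-coherent over $\sO_Z$. A \emph{flag variety} is the quotient of a semisimple group by a reduced parabolic subgroup.

\begin{definition}
Let $Z$ and $Y$ be smooth varieties.
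\begin{enumerate}
\item A vector bundle $E$ on $Z$ is \emph{$\sD$-acyclic} if $H^i(Z,E\otimes_{\sO_Z}\sM)=0$ for every $\sD$-module $\sM$ and every $i>0$.
\item $Z$ is \emph{$\sD$-affine} if $\sO_Z$ is $\sD$-acyclic and every $\sD$-module is generated over $\sD_Z$ by its global sections.
\item A \emph{purely inseparable cover} $Z\to Y$ is a finite surjective morphism for which the field extension $k(Z)/k(Y)$ is purely inseparable.
\end{enumerate}
\end{definition}

\begin{remark}
Extensions and direct summands of $\sD$-acyclic bundles are $\sD$-acyclic. A purely inseparable cover is faithfully flat, since both varieties are smooth.
\end{remark}

\subsection{Outline of the proof and organization of the article}

Let $\pi:Z\to Y$ be a purely inseparable cover. By Frobenius descent, every $\sD$-module on $Z$ is pulled back from $Y$. So, if $Y$ is $\sD$-affine, then $Z$ is $\sD$-affine exactly when $\pi_*\sO_Z$ is $\sD$-acyclic (Section \ref{sec:covers}). This condition involves only the vector bundle $\pi_*\sO_Z$, and not its algebra structure. We take $Y=\Sp_4/B$ and $\pi_*\sO_Z=\sO_Y\oplus f^*\sO(-1)$, with an algebra structure that is not invariant under $\Sp_4$. The resulting fourfold has a conic bundle structure with both smooth and non-reduced fibers. This reduces Theorem \ref{thm:main} to Theorem \ref{thm:flag}.

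To show that a bundle is $\sD$-acyclic, it is enough to prove a Serre type vanishing for its pushforwards along high powers of Frobenius (Proposition \ref{prop:criterion}). We apply this on $\Sp_4/B$ to line bundles of degree $-1$ on the fibers of $f$. Their Frobenius pushforwards are described by $1$-regular bundles on $\bP^3$, so they have resolutions by sums of four fixed line bundles. We push these resolutions forward once more by the exceptional isogeny, which is a square root of Frobenius. The terms are computed in Section \ref{sec:isogeny}, and ordinary Serre vanishing applies to them (Section \ref{sec:vanishing}). The isogeny then transfers the result to the two line bundles of Theorem \ref{thm:flag}.

\section{Notation and auxiliary lemmas}

The base field $k$ is algebraically closed of characteristic $p>0$. Varieties are irreducible, and morphisms are $k$-linear. If a variety is given by equations over $\bF_p$, then $F$ denotes its $k$-linear Frobenius endomorphism.

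\subsection{$\sD$-modules}

We use the following standard properties.

\begin{fact}[\cite{Haa,Ber}]\label{fact:D}
\leavevmode
\begin{enumerate}
\item If $\pi:Z\to Y$ is a morphism of smooth varieties and $\sN$ is a $\sD$-module on $Y$, then the $\sO_Z$-module $\pi^*\sN$ is naturally a $\sD$-module.
\item (Frobenius descent.) If $Z$ is smooth, then pullback along the relative Frobenius $Z\to Z^{(p)}$ is an equivalence between the categories of $\sD$-modules.
\end{enumerate}
\end{fact}

\begin{lemma}\label{lem:basic}
A smooth variety $Z$ is $\sD$-affine if and only if $\sO_Z$ is $\sD$-acyclic and every non-zero $\sD$-module has a non-zero global section. A product of two $\sD$-affine varieties is $\sD$-affine.
\end{lemma}

\begin{proof}
The conditions are clearly necessary. Assume that they hold, and let $\sM'\subseteq\sM$ be the $\sD$-submodule generated by the global sections. Since $H^1(Z,\sM')=0$, we have $H^0(Z,\sM/\sM')=0$, and so $\sM'=\sM$.

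Now let $Z_1$ and $Z_2$ be $\sD$-affine, and let $\sM\neq0$ be a $\sD$-module on $Z_1\times Z_2$. For an affine open set $T\subseteq Z_1$, the groups $H^j(T\times Z_2,\sM)$ are the cohomology groups of the $\sD_{Z_2}$-module $\pr_{2*}(\sM|_{T\times Z_2})$. Hence $R^j\pr_{1*}\sM=0$ for $j>0$, and $\pr_{1*}\sM$ is a non-zero $\sD_{Z_1}$-module. Therefore $\sM$ has a non-zero section and no higher cohomology.
\end{proof}

\subsection{Bundles on $\bP^3$}

A vector bundle $W$ on $\bP^3$ is \emph{$m$-regular} if $H^i(\bP^3,W(m-i))=0$ for every $i>0$. A $0$-regular bundle is globally generated. A $1$-regular bundle has a resolution of the form
\begin{equation}\label{eq:resolution}
0\to\sO(-4)^{\oplus r_3}\to\sO(-3)^{\oplus r_2}\to\sO(-2)^{\oplus r_1}\to\sO(-1)^{\oplus r_0}\to W\to0,
\end{equation}
see \cite[\S 8.1]{Qui}.

A symplectic form on $k^4$ defines the \emph{null correlation bundle} $N:=\sO(-1)^{\perp}/\sO(-1)$. It is symplectic of rank $2$, so $N\cong N^\vee$, and it sits in the exact sequence
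\begin{equation*}
0\to\sO(-1)\to\Omega_{\bP^3}(1)\to N\to0.
\end{equation*}
This sequence shows that $H^0(N(t))=0$ for $t\leq0$ and $H^1(N(t))=0$ for $t\neq-1$. With Serre duality we obtain
\begin{equation}\label{eq:N}
H^1(N(t))=0\ \ (t\neq-1),\qquad H^2(N(t))=0\ \ (t\neq-3),\qquad H^3(N(t))=0\ \ (t\geq-4).
\end{equation}

\subsection{$\bP^1$-bundles and double covers}

\begin{lemma}\label{lem:P1}
Let $r:Z\to S$ be a $\bP^1$-bundle of smooth varieties, and let $H$ be a line bundle of degree $1$ on its fibers. If $K$ is a vector bundle with $Rr_*(K\otimes H^{-1})=0$, then $r_*K$ is a vector bundle and $K\cong r^*r_*K$.
\end{lemma}

\begin{proof}
By cohomology and base change, $K\otimes H^{-1}$ has no cohomology on any fiber. So $K$ is trivial on every fiber, and a second application of base change concludes the proof.
\end{proof}

We also recall that if $h:Z\to S$ is a finite flat morphism of degree $2$ between smooth varieties, separable or not, then $h_*\sO_Z/\sO_S$ is a line bundle and
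\begin{equation}\label{eq:double}
h^*\left(h_*\sO_Z/\sO_S\right)\cong\omega_{Z/S}^{-1}.
\end{equation}

\section{Purely inseparable covers}\label{sec:covers}

\emph{In this section the characteristic $p>0$ is arbitrary.}

\subsection{Descent}

\begin{proposition}\label{prop:descent}
Let $\pi:Z\to Y$ be a purely inseparable cover of smooth varieties.
\begin{enumerate}
\item Every $\sD$-module on $Z$ is isomorphic, as an $\sO_Z$-module, to $\pi^*\sN$ for a $\sD$-module $\sN$ on $Y$.
\item A vector bundle $E$ on $Z$ is $\sD$-acyclic if and only if $\pi_*E$ is $\sD$-acyclic.
\item If $Y$ is $\sD$-affine and $\pi_*\sO_Z$ is $\sD$-acyclic, then $Z$ is $\sD$-affine.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $e$ with $k(Z)^{p^e}\subseteq k(Y)$. As $Y$ is normal, the relative Frobenius $Z\to Z^{(p^e)}$ factors as $\rho\circ\pi$ for a morphism $\rho:Y\to Z^{(p^e)}$. By Fact \ref{fact:D}, a $\sD$-module on $Z$ has the form $\pi^*\rho^*\sM'$, where $\sM'$, and hence also $\rho^*\sM'$, is a $\sD$-module. This proves (1).

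For every $\sD$-module $\sN$ on $Y$, the projection formula gives $H^i(Z,E\otimes\pi^*\sN)\cong H^i(Y,\pi_*E\otimes\sN)$. So (2) follows from (1) and Fact \ref{fact:D}.

In the situation of (3), $\sO_Z$ is $\sD$-acyclic by (2). If $\pi^*\sN\neq0$, then $\sN$ has a non-zero section, whose pullback is non-zero by faithful flatness. Now apply Lemma \ref{lem:basic}.
\end{proof}

\subsection{A criterion for $\sD$-acyclicity}

The condition on $B$ in the next statement is a version of Arapura's Frobenius ampleness \cite{Ara}.

\begin{proposition}\label{prop:criterion}
Let $E$ be a vector bundle on a smooth projective variety $Y$. Assume that for every coherent sheaf $\sG$ on $Y$ there are a purely inseparable cover $\psi:Y\to Y$ and a decomposition $\psi_*E\cong B\oplus C$ such that
\begin{enumerate}
\item $H^i\left(Y,\psi^*(B\otimes\omega_Y^{-1})\otimes\sG\right)=0$ for every $i>0$, and
\item $C$ is $\sD$-acyclic (possibly zero).
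\end{enumerate}
Then $E$ is $\sD$-acyclic.
\end{proposition}

\begin{proof}
Let $\sM$ be a $\sD$-module and let $\xi\in H^i(Y,E\otimes\sM)$ with $i>0$. Cohomology commutes with filtered colimits, so $\xi$ comes from $H^i(Y,E\otimes\sG)$ for a coherent $\sO_Y$-submodule $\sG\subseteq\sM$. Take $\psi$, $B$ and $C$ as in the assumption, applied to the sheaf $\sG\otimes\omega_Y$. By Proposition \ref{prop:descent} we may write $\sM\cong\psi^*\sN$ for a $\sD$-module $\sN$.

By duality for the finite flat morphism $\psi$, the right adjoint of $\psi_*$ on quasi-coherent sheaves is $\psi^*(-\otimes\omega_Y^{-1})\otimes\omega_Y$. Equivalently, $\psi^*$ has a left adjoint, which sends $\sG$ to
\begin{equation*}
\sG':=\psi_*(\sG\otimes\omega_Y)\otimes\omega_Y^{-1}.
\end{equation*}
Hence the inclusion $\sG\to\psi^*\sN$ factors through the pullback of a homomorphism $\sG'\to\sN$. Using the projection formula, we see that $\xi$ lies in the image of
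\begin{equation*}
H^i(Y,\psi_*E\otimes\sG')\longrightarrow H^i(Y,\psi_*E\otimes\sN)\cong H^i(Y,E\otimes\sM).
\end{equation*}
This map is the direct sum of the corresponding maps for $B$ and $C$. The source of the first is
\begin{equation*}
H^i(Y,B\otimes\sG')\cong H^i\left(Y,\psi^*(B\otimes\omega_Y^{-1})\otimes\sG\otimes\omega_Y\right)=0,
\end{equation*}
and the target of the second is $H^i(Y,C\otimes\sN)=0$. So $\xi=0$.
\end{proof}

\subsection{Covers of projective spaces}

\begin{proof}[Proof of Theorem \ref{thm:Pn}]
The vanishing is necessary because $\sO_Z$ is a $\sD$-module. Assume that it holds, and let $E$ be the pushforward of $\sO_Z$ to $\bP^n$. Since $\bP^n$ is $\sD$-affine \cite{Haa}, by Proposition \ref{prop:descent} it is enough to show that $E$ is $\sD$-acyclic.

We have $H^i(\bP^n,(F^e_*E)(t))\cong H^i(\bP^n,E(p^et))$. For $t=0$ and $i>0$ this group is zero by assumption. If $e\gg0$, then it is also zero for all $t\neq0$ and $0<i<n$, by Serre vanishing and duality. So $F^e_*E$ has no intermediate cohomology, and by Horrocks' criterion \cite{Hor} it is a direct sum of line bundles $\sO(d_j)$. As $H^n(\bP^n,F^e_*E)=0$, we have $d_j\geq-n$. Therefore $F^{e*}(F^e_*E\otimes\omega_{\bP^n}^{-1})$ is a direct sum of line bundles of degree at least $p^e$. By Serre vanishing, Proposition \ref{prop:criterion} applies with $\psi=F^e$ for $e\gg0$ and $C=0$.
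\end{proof}

\section{The exceptional isogeny}\label{sec:isogeny}

\emph{For the rest of the article, the characteristic of $k$ is $2$.}

\begin{notation}\label{notation:flag}
Equip $k^4$ with the symplectic form of Theorem \ref{thm:main}. Let $P=\bP^3$ be the space of lines in $k^4$, and let $Q$ be the space of Lagrangian planes, which is a smooth quadric threefold in its Pl\"ucker embedding. Then
\begin{equation*}
Y=\Sp_4/B=\{(L,U)\in P\times Q\mid L\subseteq U\}.
\end{equation*}
Denote the two projections by $f:Y\to P$ and $g:Y\to Q$, and set $\sO(a,b):=f^*\sO_P(a)\otimes g^*\sO_Q(b)$.

Let $\sU$ be the tautological rank $2$ bundle on $Q$, so that $\sU^\vee\cong\sU(1)$. The morphism $g$ is the bundle of lines in $\sU$, with tautological subbundle $\sO(-1,0)$. The morphism $f$ is the bundle of lines in $N$, with tautological subbundle $\sO(1,-1)$. It follows that
\begin{equation}\label{eq:push}
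f_*\sO(0,1)\cong N(1),\qquad g_*\sO(1,0)\cong\sU^\vee,
\end{equation}
\begin{equation}\label{eq:canonical}
\omega_{Y/P}\cong\sO(2,-2),\qquad\omega_{Y/Q}\cong\sO(-2,1),\qquad\omega_Y\cong\sO(-2,-2).
\end{equation}
\end{notation}

\begin{fact}[{\cite[\S 11]{Ste}}]\label{fact:tau}
In characteristic $2$, the group $\Sp_4$ has an isogeny to itself whose square is the Frobenius. It preserves $B$ and a maximal torus of $B$, and it acts on the fundamental weights by $\varpi_1\mapsto\varpi_2$ and $\varpi_2\mapsto2\varpi_1$, where $\varpi_1$ is the highest weight of $k^4$. Hence it induces a purely inseparable cover $\tau:Y\to Y$ of degree $4$ with
\begin{equation*}
\tau^2=F\qquad\text{and}\qquad\tau^*\sO(a,b)\cong\sO(2b,a).
\end{equation*}
\end{fact}

\begin{proposition}\label{prop:tau}
For all integers $a$ and $b$, the following hold.
\begin{enumerate}
\item $\tau_*\sO(2b+1,a)\cong\sO(a,b)^{\oplus4}$.
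\item $\tau_*\sO(2b,a)\cong\sO(a,b)\otimes(\sO_Y\oplus C)$, where $C$ has a filtration with graded pieces $\sO(-1,0)$, $\sO(1,-1)$ and $\sO(0,-1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By the projection formula we may assume that $a=b=0$. Since $\tau^*\sO(1,0)\cong\sO(0,1)$, the morphism $f\circ\tau$ contracts the fibers of $g$. So there is a morphism $\sigma:Q\to P$ with
\begin{equation*}
f\circ\tau=\sigma\circ g\qquad\text{and}\qquad\sigma^*\sO_P(1)\cong\sO_Q(1).
\end{equation*}
In particular $\sigma$ is finite and flat of degree $2$.

\emph{Proof of (1).} Set $K:=\tau_*\sO(1,0)$. Then
\begin{equation*}
Rf_*(K\otimes\sO(0,-1))\cong Rf_*\tau_*\sO(-1,0)\cong\sigma_*Rg_*\sO(-1,0)=0.
\end{equation*}
By Lemma \ref{lem:P1} and \eqref{eq:push}, $K\cong f^*K_0$ for the rank $4$ bundle $K_0:=\sigma_*\sU^\vee$. We claim that the groups
\begin{equation*}
H^i(P,K_0(-t))\cong H^i(Q,\sU^\vee(-t))\cong H^i(Y,\sO(1,-t))
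\end{equation*}
vanish for all $i$ and for $t=1,2,3$. For $t=1$ we have $Rf_*\sO(1,-1)=0$. For $t=2$ we have $Rf_*\sO(1,-2)\cong\sO_P(-1)[-1]$ by \eqref{eq:canonical}. The case $t=3$ is Serre dual on $Q$ to the case $t=1$, since $\omega_Q\cong\sO_Q(-3)$ and $\sU\cong\sU^\vee(-1)$. This proves the claim. Hence $K_0$ is $0$-regular, and by Serre duality so is $K_0^\vee$. Both are then globally generated, so $K_0$ is trivial.

\emph{Proof of (2).} Set $Y':=Q\times_PY$, where the fiber product is formed with $\sigma$ and $f$. Then $\tau=\pi\circ h$, where $\pi:Y'\to Y$ is the projection and $h=(g,\tau):Y\to Y'$. Both $h$ and $\pi$ are finite and flat of degree $2$. As $\omega_{Q/P}\cong\sO_Q(1)$, formula \eqref{eq:double} yields $\sigma_*\sO_Q\cong\sO_P\oplus\sO_P(-1)$. So
\begin{equation*}
\pi_*\sO_{Y'}\cong\sO_Y\oplus\sO(-1,0)\qquad\text{and}\qquad\omega_{Y'}\cong\pi^*\sO(-1,-2).
\end{equation*}
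Set $\sL:=h_*\sO_Y/\sO_{Y'}$. By \eqref{eq:double} again,
\begin{equation*}
h^*\sL\cong\omega_Y^{-1}\otimes\tau^*\sO(-1,-2)\cong\sO(-2,1)\cong\tau^*\sO(1,-1).
\end{equation*}
The group $\Pic Y'$ is torsion free, so $h^*$ is injective on it, and $\sL\cong\pi^*\sO(1,-1)$. Pushing forward by $\pi$, we get an exact sequence
\begin{equation*}
0\to\sO_Y\oplus\sO(-1,0)\to\tau_*\sO_Y\to\sO(1,-1)\oplus\sO(0,-1)\to0.
\end{equation*}
Thus $C:=\tau_*\sO_Y/\sO_Y$ has the required filtration. The duals of its graded pieces push forward to $\sO_P(1)$, $N$ and $N(1)$ on $P$, with no higher direct images. These have vanishing $H^1$ by \eqref{eq:N}. Hence $\operatorname{Ext}^1(C,\sO_Y)=0$ and $\tau_*\sO_Y\cong\sO_Y\oplus C$.
\end{proof}

\section{Vanishing on the flag variety}\label{sec:vanishing}

We keep Notation \ref{notation:flag}. First we find a class of bundles on $Y$ that is stable under $F_*$.

\begin{lemma}\label{lem:regular}
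If $W$ is a $1$-regular vector bundle on $P$, then
\begin{equation*}
F_*\left(f^*W\otimes\sO(0,-1)\right)\cong f^*W'\otimes\sO(0,-1)
\end{equation*}
for a $1$-regular vector bundle $W'$ on $P$.
\end{lemma}

\begin{proof}
Set $K:=F_*(f^*W\otimes\sO(0,1))$. By the projection formula, the left side of the statement is $K\otimes\sO(0,-1)$. As $F$ commutes with $f$, we have $Rf_*(K\otimes\sO(0,-1))=0$. So Lemma \ref{lem:P1} and \eqref{eq:push} give $K\cong f^*W'$, where
\begin{equation*}
W':=f_*K\cong F_*(W\otimes N(1)).
\end{equation*}
We have $H^i(P,W'(1-i))\cong H^i(P,W\otimes N(3-2i))$. By the resolution \eqref{eq:resolution}, this group vanishes for $i>0$ as soon as $H^{i+j}(P,N(2-2i-j))=0$ for all $i\geq1$ and $j\geq0$. The groups in question are
\begin{equation*}
H^1(N),\quad H^2(N(-1)),\quad H^3(N(-2)),\quad H^2(N(-2)),\quad H^3(N(-3)),\quad H^3(N(-4)),
\end{equation*}
and all six are zero by \eqref{eq:N}.
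\end{proof}

The next lemma deals with the four terms of \eqref{eq:resolution}. For $0\leq j\leq3$, set
\begin{equation*}
B_j:=\tau_*\sO(-1-j,-1)\otimes\omega_Y^{-1}\cong\tau_*\sO(3-j,1).
\end{equation*}

\begin{lemma}\label{lem:amplitude}
Let $\sG$ be a coherent sheaf on $Y$, and set $\psi_e:=\tau^{2e+1}$. If $e\gg0$, then
\begin{equation*}
H^i(Y,\psi_e^*B_j\otimes\sG)=0\qquad\text{for all }0\leq j\leq3\text{ and }i>j.
\end{equation*}
\end{lemma}

\begin{proof}
With $q:=2^e$ we have $\psi_e^*\sO(a,b)\cong\sO(2qb,qa)$. We compute the $B_j$ by Proposition \ref{prop:tau}.

\textsc{The case $j=0$.} Here $B_0\cong\sO(1,1)^{\oplus4}$. As $\sO(2,1)$ is ample, Serre vanishing applies.

\textsc{The cases $j=1,2$.} The bundle $B_1$ has a filtration with graded pieces $\sO(1,1)$, $\sO(0,1)$, $\sO(2,0)$ and $\sO(1,0)$, and $B_2\cong\sO(1,0)^{\oplus4}$. The fibers of $f$ and $g$ are curves. So the Leray spectral sequences and Serre vanishing on $P$ and $Q$ show that
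\begin{equation*}
H^i(Y,\sO(t,0)\otimes\sG)=H^i(Y,\sO(0,t)\otimes\sG)=0\qquad\text{for }i\geq2\text{ and }t\gg0.
\end{equation*}
Together with the first case, this covers all the graded pieces.

\textsc{The case $j=3$.} Only $H^4$ has to be considered, and this functor is right exact since $\dim Y=4$. The bundle $\sO(0,1)$ is a quotient of $\sO(-1,1)^{\oplus4}$. Hence $B_3$ is a quotient of $\tau_*\sO(-1,1)^{\oplus4}\cong\sO(1,-1)^{\oplus16}$. Finally,
\begin{equation*}
H^4(Y,\sO(-2q,q)\otimes\sG)\cong H^3\left(P,\sO_P(-2q)\otimes R^1f_*(\sO(0,q)\otimes\sG)\right)=0
\end{equation*}
for $q\gg0$, because $\sO(0,1)$ is $f$-ample.
\end{proof}

\begin{proposition}\label{prop:acyclic}
If $W$ is a $1$-regular vector bundle on $P$, then $E:=f^*W\otimes\sO(0,-1)$ is $\sD$-acyclic.
\end{proposition}

\begin{proof}
Fix a coherent sheaf $\sG$, and choose $e$ as in Lemma \ref{lem:amplitude}. By Lemma \ref{lem:regular} there is a $1$-regular bundle $W_e$ such that
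\begin{equation*}
\psi_{e*}E\cong\tau_*F^e_*E\cong\tau_*\left(f^*W_e\otimes\sO(0,-1)\right).
\end{equation*}
The resolution \eqref{eq:resolution} of $W_e$ therefore yields an exact sequence of vector bundles
\begin{equation*}
0\to B_3^{\oplus r_3}\to B_2^{\oplus r_2}\to B_1^{\oplus r_1}\to B_0^{\oplus r_0}\to\psi_{e*}E\otimes\omega_Y^{-1}\to0.
\end{equation*}
This sequence is locally split, so it stays exact after applying $\psi_e^*(-)\otimes\sG$. Lemma \ref{lem:amplitude} then gives
\begin{equation*}
H^i\left(Y,\psi_e^*(\psi_{e*}E\otimes\omega_Y^{-1})\otimes\sG\right)=0\qquad\text{for }i>0.
\end{equation*}
We conclude by Proposition \ref{prop:criterion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flag}]
The bundles $\sO_P$ and $\sO_P(1)$ are $1$-regular, so $\sO(0,-1)$ and $\sO(1,-1)$ are $\sD$-acyclic by Proposition \ref{prop:acyclic}. Proposition \ref{prop:tau} gives $\tau_*\sO(-1,0)\cong\sO(0,-1)^{\oplus4}$. Hence $\sO(-1,0)=f^*\sO_P(-1)$ is $\sD$-acyclic by Proposition \ref{prop:descent}. This is the vanishing in the statement.

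\emph{Next we show that $\sO_Y$ is $\sD$-acyclic.} By the previous paragraph, the bundle $C$ of Proposition \ref{prop:tau} is $\sD$-acyclic. By Proposition \ref{prop:descent}, so is $\tau^m_*C$ for every $m\geq0$. Iterating the isomorphism $\tau_*\sO_Y\cong\sO_Y\oplus C$, we get
\begin{equation*}
F^e_*\sO_Y\cong\sO_Y\oplus\bigoplus_{m=0}^{2e-1}\tau^m_*C.
\end{equation*}
As $\omega_Y^{-1}$ is ample, Proposition \ref{prop:criterion} applies with $B=\sO_Y$ and $\psi=F^e$ for $e\gg0$.

\emph{It remains to find a section of a non-zero $\sD$-module $\sM$.} Choose $q=2^e$ so large that $\sO(q-1,q-1)\otimes\sM$ has a non-zero section, and write $\sM\cong F^{e*}\sN$. Since $\tau_*\sO(-1,-1)\cong\sO(-1,-1)^{\oplus4}$, the bundle $F^e_*\sO(q-1,q-1)$ is trivial. By the projection formula, $H^0(Y,\sN)\neq0$, and hence $H^0(Y,\sM)\neq0$. So $Y$ is $\sD$-affine by Lemma \ref{lem:basic}.
\end{proof}

\section{The examples}\label{sec:examples}

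\subsection{The fourfold}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $Q'\subseteq\bP^4$ be the quadric $z^2=x_1x_2+x_3x_4$. The partial derivatives of its equation vanish simultaneously only at $[0:0:0:0:1]$, which is not on $Q'$. So $Q'$ is smooth. Forgetting $z$ defines a purely inseparable double cover $Q'\to P$, and in Notation \ref{notation:flag} we have $X=Q'\times_PY$.

The projection $u:X\to Q'$ is a $\bP^1$-bundle, so $X$ is a smooth projective fourfold of Picard number $2$. The projection $\pi:X\to Y$ is a purely inseparable double cover with
\begin{equation*}
\pi_*\sO_X\cong\sO_Y\oplus\sO(-1,0)\qquad\text{and}\qquad\omega_X\cong\pi^*\sO(-1,-2).
\end{equation*}
In particular $X$ is Fano. It is $\sD$-affine by Theorem \ref{thm:flag} and Proposition \ref{prop:descent}. By Lemma \ref{lem:basic}, $X\times\bP^{n-4}$ is then a $\sD$-affine Fano variety as well.

Consider now the flat morphism $\gamma:=g\circ\pi:X\to Q$. We have $\gamma_*\sO_X\cong\sO_Q$, because $g_*\sO(-1,0)=0$. The fiber of $\gamma$ over a Lagrangian plane $U$ is the plane conic $z^2=(x_1x_2+x_3x_4)|_U$. Over $U=\langle e_1,e_2\rangle$ this is the smooth conic $z^2=x_1x_2$. Over $U=\langle e_1,e_3\rangle$ it is the double line $z^2=0$. So the locus where $\gamma$ is not smooth is a non-empty proper closed subset $\Sigma\subsetneq X$.

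The cone of curves of $X$ has two extremal rays, and their contractions are $u$ and $\gamma$. Hence the contractions of the extremal rays of $X\times\bP^{n-4}$ are $u\times\mathrm{id}$, $\gamma\times\mathrm{id}$ and, if $n>4$, the projection to $X$. Every automorphism permutes these contractions, and only $\gamma\times\mathrm{id}$ is not smooth. Therefore every automorphism preserves $\Sigma\times\bP^{n-4}$, and the automorphism group is not transitive.
\end{proof}

\begin{remark}\label{rem:nef}
The tangent bundle of $X$ is not even nef. Indeed, let $\ell$ be the reduction of a double line fiber of $\gamma$. Then $T_X|_\ell$ has degree $1$ and contains the subbundle $T_\ell$ of degree $2$, so it has a quotient of negative degree.
\end{remark}

\subsection{The threefold}

\begin{proof}[Proof of Theorem \ref{thm:small}(1)]
Call the threefold $Z$. It is a $\bP^1$-bundle over the second factor, so it is smooth, and $\omega_Z^{-1}\cong\sO(2,1)$. The reduced fibers of the first projection are lines of anticanonical degree $1$. As in Remark \ref{rem:nef}, $T_Z$ is not nef, so $Z$ is not a flag variety.

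Set $s:=x_0z_0+x_1z_1+x_2z_2$, and let $T:=\{s=0\}\subseteq\bP^2\times\bP^2$. This is $\SL_3/B$, which is $\sD$-affine \cite{Haa}. The substitution $z_i=y_i^2$ defines a purely inseparable cover $\pi:Z\to T$. It is a base change of the Frobenius of $\bP^2$, so $\pi_*\sO_Z\cong\sO_T\oplus\sO_T(0,-1)^{\oplus3}$. By Proposition \ref{prop:descent}, the bundle $F_*\sO_T$ is $\sD$-acyclic, and it is enough to show that $\sO_T(0,-1)$ is a direct summand of it.

Let $\Tr$ be the $k$-linear endomorphism of $k[x_0,x_1,x_2,z_0,z_1,z_2]$ that sends $m^2\prod_ix_iz_i$ to $m$ for every monomial $m$, and sends all other monomials to $0$. It satisfies $\Tr(F^*(v)w)=v\Tr(w)$. As $F^*s=s^2$, the map $w\mapsto\Tr(sx_1x_2w)$ preserves the ideal $(s)$. It sends bidegree $(2a,2b+2)$ to bidegree $(a,b)$, so it induces a homomorphism
\begin{equation*}
(F_*\sO_T)\otimes\sO_T(0,1)\cong F_*\sO_T(0,2)\longrightarrow\sO_T.
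\end{equation*}
This homomorphism sends the global section $z_1z_2$ to $1$, so it is a split surjection.
\end{proof}

\subsection{The fivefold}

\begin{proof}[Proof of Theorem \ref{thm:small}(2)]
Fix a symplectic basis $e_1,e_2,e_3,e_1',e_2',e_3'$ of $k^6$. For $I\subseteq\{1,2,3\}$, let $p_I$ be the Pl\"ucker coordinate belonging to $\{e_i'\}_{i\in I}\cup\{e_i\}_{i\notin I}$. The eight open sets $\{p_J\neq0\}$ cover $\LG(3,6)$. Each of them is the space of symmetric $3\times3$ matrices $M=(m_{ij})$, and on it $p_I/p_J$ is the principal minor of $M$ indexed by the symmetric difference of $I$ and $J$. For $\{i,j,l\}=\{1,2,3\}$, set $c_i:=m_{jj}m_{ll}+m_{jl}^2$. In characteristic $2$ we have
\begin{equation}\label{eq:det}
\det M=m_{11}c_1+m_{22}c_2+m_{33}c_3,\qquad c_i=\frac{\partial\det M}{\partial m_{ii}}.
\end{equation}
So the $p_I$ define a morphism from $\LG(3,6)$ to the quadric
\begin{equation*}
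\{p_\emptyset p_{123}=p_1p_{23}+p_2p_{13}+p_3p_{12}\}\subseteq\bP^7.
\end{equation*}
On each chart it is the map $M\mapsto(m_{11},m_{22},m_{33},c_1,c_2,c_3)$ to $\mathbb{A}^6$, so it is a purely inseparable cover.

Let $Z\subseteq\LG(3,6)$ be the hyperplane section $p_\emptyset=p_{123}$. On six of the charts its equation has the form $m_{ii}=c_i$, so it is smooth there. On the other two its equation is $\det M=1$, so it is smooth by \eqref{eq:det}. Furthermore, $Z$ is the preimage of the quadric $p_\emptyset^2=p_1p_{23}+p_2p_{13}+p_3p_{12}$, which is a purely inseparable double cover of $\bP^5$. Hence $Z$ is a purely inseparable cover of $\bP^5$, and in particular it has Picard number one.

The flag variety $\LG(3,6)$ has degree $16$ and canonical bundle $\sO(-4)$. Neither its structure sheaf nor $\sO(-1)$ has higher cohomology, by Kodaira vanishing for flag varieties \cite{MR} and Serre duality. So $H^i(Z,\sO_Z)=0$ for $i>0$, and $Z$ is $\sD$-affine by Theorem \ref{thm:Pn}.

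Finally, $(-K_Z)^5=16\cdot3^5$. The five dimensional flag varieties of Picard number one are $\bP^5$, the quadric, and the adjoint variety of $G_2$. Their anticanonical degrees are $6^5$, $2\cdot5^5$ and $18\cdot3^5$, so $Z$ is none of them.
\end{proof}

\end{document}
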